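# Optimal Brownian approximation and a rate-free law of the iterated logarithm in stochastic geometry

Claude

*Autonomous unpublished manuscript*

**Abstract.** Krebs proved a law of the iterated logarithm (LIL) for exponentially stabilizing functionals of a point process in a cube of volume $n$. He asked for a strong invariance principle with the optimal rate. For Poisson input and $d\ge2$ we show that this rate is exactly $n^{1/2-1/(2d)}\sqrt{\log n}$, and we also determine the optimal rate for binomial input. We then prove the LIL under a second-moment condition that requires no rate of stabilization. It applies to persistent Betti numbers at all radii and to the Euclidean minimal spanning tree in every dimension.

## 1. Setting and previous results

Let $\eta$ be a unit-intensity Poisson process on $\mathbb R^d$, let $\eta_A=\eta\cap A$, and let $b(x,r)$ be the closed ball. Cubes are closed and axis-parallel. Let $H$ be a measurable, translation-invariant function of finite point sets. Put
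$$D_xH(\mu)=H(\mu\cup\{x\})-H(\mu),\qquad \Delta_x(A)=D_xH(\eta_A),$$
$$W_t=[-t^{1/d}/2,\,t^{1/d}/2]^d,\qquad X_n=H(\eta_{W_n})-\mathbb EH(\eta_{W_n}).$$
We also consider the *cylinder*. There $\eta$ lives on $\mathcal D\times\mathbb R$, with $\mathcal D$ bounded, convex and of volume one, and $W_t=\mathcal D\times[0,t]$.

Binomial samples are coupled to $\eta$ as in [K]. List the $\nu_n$ points of $\eta_{W_n}$ in uniformly random order, and append independent uniform points of $W_n$. The resulting sequence is i.i.d. and independent of $\nu_n$. Let $U_{n,m}$ consist of its first $m$ points, and put $X_n^b=H(U_{n,n})-\mathbb EH(U_{n,n})$. The dependence between the auxiliary choices for different $n$ is arbitrary unless specified.

Write $s_n=n^{1-1/d}$ for cubes and $s_n=1$ for the cylinder. Also put
$$\varphi_n=\sqrt{n\log\log n},\qquad \rho_n=n^{1/4}(\log n)^{1/2}(\log\log n)^{1/4}.$$

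Krebs [K] proved the LIL for $X_n$ and $X_n^b$ under either of two hypotheses.

- **(M1)** The radius of stabilization is bounded, and $H$ is locally at most exponential in the number of points.
- **(M2)** The radius has uniformly exponential tails, $H$ is polynomially bounded, and the add-one cost has moments of order greater than $\max(2d,4)$ (higher for binomial input).

He obtained Brownian approximations only on the cylinder. He left open the case of cubes, and whether an error $o(n^{1/p})$ is possible.

An earlier measure-valued LIL [BESY] also assumes exponential stabilization. The recent LIL of [ST] concerns the sparse regime. Central limit theorems are known for Betti numbers [YSA], persistent Betti numbers [HST] and the minimal spanning tree [KL, CS]. I know of no LIL for Betti numbers at all radii or for the spanning tree, and of no improvement on the rates in [K].

## 2. New results

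The first hypothesis is rapid stabilization. Each of (M1) and (M2) implies it (§8).

**(R)** For every $p\ge1$ there is $C_p$ such that, for all cubes $A$ of positive integer volume, all $x\in A$ and all $r\ge1$,
$$\|\Delta_x(A)\|_p\le C_p,\qquad \|\Delta_x(A)-\Delta_x(A\cap b(x,r))\|_p\le C_pr^{-p}.$$
On the cylinder, $A$ ranges over the axial translates of the $W_n$.

Under (R), $\Delta_x=\lim_r\Delta_x(b(x,r))$ exists in every $L^p$. In $\mathbb R^d$, so does $\Delta_0(\Lambda)=\lim_r\Delta_0(\Lambda\cap b(0,r))$ for each of the $2d$ half-spaces $\Lambda=\{\pm y_i\le0\}$. These limits satisfy the bounds in (R). Define
$$\alpha=\int_{W_1}\mathbb E\Delta_x\,dx,\qquad \varsigma^2=\int_{W_1}\mathbb E(\Delta_x-\alpha)^2dx,\qquad \sigma_\partial^2=\frac1{2d}\sum_\Lambda\mathbb E\Delta_0(\Lambda)^2 .$$
Throughout, $B$ denotes a standard Brownian motion.

**Theorem A (Poisson input).** Assume (R), with $d\ge2$ for cubes. Then $\sigma^2=\lim\operatorname{Var}(X_n)/n$ exists, and the following hold.

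1. On cubes there is a coupling with $X_n=\sigma B(n)+O(\sqrt{s_n\log n})$ a.s.
2. On cubes, if $\sigma_\partial\ne\sigma$, there is $c>0$ such that **every** coupling satisfies
$$\limsup_n\frac{|X_n-\sigma B(n)|}{\sqrt{s_n\log n}}\ge c\quad\text{a.s.}$$
3. On the cylinder, for every $p<\infty$ there is a coupling with $X_n=\sigma B(n)+o(n^{1/p})$ a.s.

**Theorem B (binomial input).** Assume (R), and put $\tau^2=\sigma^2-\alpha^2$.

1. On cubes with $d\ge3$ there is a coupling with $X_n^b=\tau B(n)+O(\sqrt{s_n\log n})$ a.s. No coupling achieves $o(\sqrt{s_n\log n})$ if the functional $H(\mu)-\alpha\#\mu$ satisfies the condition in A(2).
2. On cubes with $d=2$, and on the cylinder, there is a coupling with $X_n^b=\tau B(n)+O(\rho_n)$ a.s. No coupling achieves $o(\rho_n)$ if $\varsigma>0$ and $\eta$ and the appended sequences for different $n$ are all independent.

All these nondegeneracy conditions hold for the edge count of a random geometric graph (§8). The almost sure errors therefore compare as follows.

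| Windows and input | [K] | This paper |
|---|---|---|
| cubes, $d\ge2$, Poisson | open | $n^{1/2-1/(2d)}\sqrt{\log n}$, optimal |
| cubes, $d\ge3$, binomial | open | $n^{1/2-1/(2d)}\sqrt{\log n}$, optimal |
| cubes, $d=2$, binomial | open | $\rho_n$, optimal |
| cylinder, Poisson | $\rho_n$ | $o(n^{1/p})$ for every $p$ |
| cylinder, binomial | $n^{1/4+1/p}(\log n)^2$ | $\rho_n$, optimal |

The second hypothesis involves no rate. For a finite real sequence $f$, let
$$\|f\|_{(q)}=\max_n|f_n|+\sup_{n_0<\dots<n_k}\Big(\sum_i|f_{n_i}-f_{n_{i-1}}|^q\Big)^{1/q}.$$

**(V)** For some $q\in[1,\infty)$, the variable $V=\sup\|(\Delta_0(A_i))_i\|_{(q)}$ satisfies $\mathbb EV^2<\infty$. The supremum is over finite chains of cubes $0\in A_1\subset\dots\subset A_k$.

Slightly enlarging a cube does not change $\eta_A$. Hence rational cubes suffice, and $V$ is measurable.

**Theorem C.** Let $d\ge1$ and assume (V). On cubes, $\sigma^2=\lim\operatorname{Var}(X_n)/n$ exists, and there is a coupling with $X_n=\sigma B(n)+o(\varphi_n)$ a.s. In particular, Strassen's functional LIL holds, and
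$$\limsup_n\frac{\pm X_n}{\sqrt{2n\log\log n}}=\sigma\quad\text{a.s.}$$

**Corollary D.** In every dimension, Theorem C applies to:

- all persistent Betti numbers $\beta_k^{r,s}$, $0\le r\le s<\infty$, of the Čech and Vietoris–Rips filtrations over any field, including critical and supercritical radii;
- the total length of the Euclidean minimal spanning tree.

Theorem C is for Poisson input only. I do not claim that either of (R) and (V) implies the other.

## 3. Tools

Write $\mathbb E_A=\mathbb E[\,\cdot\mid\eta_A]$. These operators are $L^p$ contractions, and $\mathbb E_A\mathbb E_{A'}=\mathbb E_{A\cap A'}$. Constants never depend on $n$ or $x$.

**Clark–Ocone formula** [LP1, Theorem 1.1]. Let $t(x)$ be a real measurable "time" function with null level sets, and let $x^\downarrow=\{y:t(y)<t(x)\}$. For a field $g=(g_x)$ of functions of $\eta$, put
$$\hat g_x=\mathbb E_{x^\downarrow}g_x,\qquad I(g)=\int\hat g_x\,(\eta(dx)-dx).$$
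Then $\mathbb EI(g)^2=\int\mathbb E\hat g_x^2\,dx$, and $F-\mathbb EF=I(DF)$ for $F\in L^2$.

This implies the Poincaré inequality $\operatorname{Var}F\le\int\mathbb E(D_xF)^2dx$. Applied to truncations, it shows that the variables $H(\eta_A)$ used below are in $L^2$.

**Freedman's inequality** [F]. Let $\xi_i$ be martingale differences with conditional variances $v_i$. Applying the inequality to the supermartingale differences $\pm\xi_i1\{\pm\xi_i\le\lambda\}$ gives
$$\mathbb P\Big(\Big|\sum\xi_i\Big|\ge a\Big)\le2e^{-a^2/(2y+2a\lambda)}+\mathbb P\Big(\sum v_i>y\Big)+\mathbb P(\max|\xi_i|>\lambda).\tag{1}$$
In continuous time, for predictable $u$ with $|u|\le\lambda$, the first term on the right bounds the probability that $|\int u_x(\eta(dx)-dx)|\ge a$ and $\int u_x^2dx\le y$.

**Skorokhod embedding** [HH, Appendix I]. A centred law $\pi$ is the law of $B(\theta)$ for a randomized stopping time with $\mathbb E\theta=\int x^2d\pi$ and $\mathbb E\theta^p\le C_p\int|x|^{2p}d\pi$.

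Apply this successively to the conditional laws of the $\xi_i$. At step $i$, use the Brownian motion $a_i^{-1}(B(T_{i-1}+a_i^2\,\cdot)-B(T_{i-1}))$, where $a_i>0$ may depend on everything constructed so far. Then sample the remaining data of step $i$ from their conditional law given the earlier data and $\xi_i$. This preserves the law of the original data and gives
$$T_n=\sum_{i\le n}a_i^2\theta_i,\qquad B(T_n)=\sum_{i\le n}a_i\xi_i.\tag{2}$$
In the enlarged filtration, $\xi_i$ and $\theta_i-v_i$ are martingale differences, and $\|\theta_i\|_p\le C_p\|\xi_i\|_{2p}^2$.

Take $a_i=1$ and use $\mathbb E(B(T)-B(y))^2=\mathbb E|T-y|$. For the $L^2$ Wasserstein distance $\mathsf d_2$ this gives
$$\mathsf d_2\Big(\sum\xi_i,\mathcal N(0,y)\Big)^2\le C\Big(\sum\mathbb E\xi_i^4\Big)^{1/2}+\mathbb E\Big|\sum v_i-y\Big|.\tag{3}$$

The usual choice $a_i=1$ leaves an error of order $\rho_n$, which is too large when $d=2$. The next lemma uses the $a_i$ to correct the clock.

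**Lemma 1.** Let $0<\beta\le1/3$. Suppose that, for every $p$, we have $\sup_i\|\xi_i\|_p<\infty$ and
$$\Big\|\sum_{m<i\le m+k}(v_i-1)\Big\|_p\le C_p(\sqrt k+km^{-\beta})\qquad(m,k\ge1).$$
Then there is a coupling with $\sum_{i\le n}\xi_i=B(n)+O(n^{1/2-\beta+\varepsilon})$ a.s. for every $\varepsilon>0$.

*Proof.* Put $m_j=j^3$, $\ell_j=m_{j+1}-m_j$ and $e_j=T_{m_j}-m_j$. Let $c_j$ be the point of $[-\frac12,\frac12]$ nearest to $e_j/\ell_j$. In (2), take $a_i^2=1-c_j$ for $m_j<i\le m_{j+1}$. For $0\le k\le\ell_j$,
$$T_{m_j+k}-(m_j+k)=e_j-c_jk+(1-c_j)\sum_{m_j<i\le m_j+k}(\theta_i-1).\tag{4}$$
By Burkholder's inequality and the hypothesis, the last sum is $O(j^{2-3\beta})$ in every $L^p$. Let $\zeta_j$ be its largest absolute value over $k$. A union bound and Borel–Cantelli give $\zeta_j=O(j^{2-3\beta+\varepsilon})$ a.s.

By (4),
$$|e_{j+1}|\le(|e_j|-\ell_j/2)_++\tfrac32\zeta_j.$$
Eventually $\frac32\zeta_j\le\ell_j/4$. From then on, $|e_j|$ falls by at least $\ell_j/4$ per step until $|e_j|\le\ell_j/2$, and this inequality then persists. So eventually $|e_{j+1}|\le\frac32\zeta_j$. It follows that a.s.
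$$T_n-n=O(n^{2/3-\beta+\varepsilon}),\qquad a_n-1=O(n^{-\beta+\varepsilon}).$$

Gaussian tail bounds now give $B(T_n)-B(n)=O(n^{1/3-\beta/2+\varepsilon})$, and $\frac13-\frac\beta2\le\frac12-\beta$.

Finally, put $\gamma=\frac12-\beta+2\varepsilon$. The martingale $\sum i^{-\gamma}(a_i-1)\xi_i$ has predictable variation $O(\sum i^{-1-2\varepsilon}v_i)<\infty$, so it converges a.s. By Kronecker's lemma, $\sum_{i\le n}(a_i-1)\xi_i=o(n^\gamma)$. Now use (2). ∎

### Local fields

Say that $g$ is *local of mass $v$* if there is a deterministic $w:\mathbb R^d\to[0,1]$ with $\int w\le Cv$ such that, for all $p,r\ge1$,
$$\|g_x\|_p\le C_pw(x),\qquad\|g_x-\mathbb E_{b(x,r)}g_x\|_p\le C_pr^{-p}.$$
For the second condition, any $\eta_{b(x,r)}$-measurable approximation with this error suffices. The property is preserved by squaring (Hölder's inequality). It is also preserved by $g_x\mapsto\mathbb E_{A(x)}g_x$, because the operators $\mathbb E_A$ commute.

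**Lemma 2.** If $g$ is local of mass $v$ and has bounded support, then $\|\int(g_x-\mathbb Eg_x)dx\|_p\le C_p\sqrt v$.

*Proof.* Take $p\ge2$. Write $g_x-\mathbb Eg_x=\sum_{j\ge0}g_x^j$, where $g_x^0=\mathbb E_{b(x,1)}g_x-\mathbb Eg_x$ and $g^j_x=(\mathbb E_{b(x,2^j)}-\mathbb E_{b(x,2^{j-1})})g_x$ for $j\ge1$. Then
$$\|g_x^j\|_p\le C\min(w(x),4^{-jd})\le C2^{-jd}\sqrt{w(x)}.$$
Tile space by cubes $Q$ of side $2^j$. The integrals $\int_Qg^j$ are centred and split into $4^d$ families of independent variables. The Marcinkiewicz–Zygmund and Cauchy–Schwarz inequalities give
$$\Big\|\int g^j\Big\|_p^2\le C4^{-jd}\sum_Q\Big(\int_Q\sqrt w\Big)^2\le C2^{-jd}v.$$
Take square roots and sum over $j$. ∎

Until §7, the time function is $t(x)=(2\|x\|_\infty)^d$ for cubes and $t(x)=x_d$ for the cylinder. So points are revealed in the order in which they enter the windows.

For $g$ supported in some window, the variables $\xi_i=I(g1_{W_i\setminus W_{i-1}})$ are martingale differences with sum $I(g)$. For $p\ge2$ they satisfy
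$$v_i=\int_{W_i\setminus W_{i-1}}\mathbb E_{\{t\le i-1\}}\hat g_x^2\,dx,\qquad \mathbb E|\xi_i|^p\le C_p\int_{W_i\setminus W_{i-1}}\mathbb E|g_x|^pdx.\tag{5}$$
The second bound is Kunita's inequality [A, Theorem 4.4.23] on a set of volume one.

**Lemma 3.** Suppose in addition that $g$ is local of mass $v\ge1$. Then:

(a) $\|\sum(v_i-\mathbb Ev_i)\|_p\le C_p\sqrt v$;

(b) for every $K$, $\mathbb P(|I(g)|>C_K\sqrt{v\log v})\le C_Kv^{-K}$;

(c) $\mathsf d_2(I(g),\mathcal N(0,\operatorname{Var}I(g)))\le Cv^{1/4}$.

*Proof.* Part (a) is Lemma 2 applied to the integrand of $v_i$. By (5), $\sum\mathbb E|\xi_i|^p\le C_pv$. Part (b) follows from (1) with $y=Cv$ and $\lambda=v^{1/4}$, using Markov's inequality with high moments for the last two terms. Part (c) follows from (3). ∎

## 4. Upper bounds in Theorem A

By Clark–Ocone, $X_n=M_n+R_n$, where
$$M_n=I(1_{W_n}\Delta),\qquad R_n=I\big(1_{W_n}(\Delta(W_n)-\Delta)\big).$$
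Here $M$ is a martingale. Write $\xi_i$ and $v_i$ for its differences and conditional variances.

**Cubes.** By (R), the field in $R_n$ is local with $w(x)=1_{W_n}(x)(1+\operatorname{dist}(x,\partial W_n))^{-2}$. It has mass $s_n\ge\sqrt n$. Hence $\mathbb ER_n^2=O(s_n)$, and Lemma 3(b) with Borel–Cantelli gives $R_n=O(\sqrt{s_n\log n})$ a.s.

Up to a null set, $\mathbb R^d$ is the union of the $2d$ cones $\{\pm y_i>|y_j|\text{ for all }j\ne i\}$. For $x$ in such a cone, let $\Lambda_x=\{\pm y_i\le0\}$, and let $\delta(x)$ be the distance from $x$ to the boundary of the cone. Inside $b(x,\delta(x))$, the sets $x^\downarrow$ and $x+\Lambda_x$ agree up to a null set. Locality therefore gives
$$\|\hat\Delta_x-\mathbb E_{x+\Lambda_x}\Delta_x\|_p\le C_p(1+\delta(x))^{-2}.\tag{6}$$

Each cone contains a fraction $1/(2d)$ of $W_i\setminus W_{i-1}$. The average of $(1+\delta)^{-2}$ over the surface of a centred cube of side $L$ is $O(1/L)$. Hence
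$$\mathbb Ev_i=\sigma^2+O(i^{-1/d}),\qquad\text{where }\ \sigma^2=\frac1{2d}\sum_\Lambda\mathbb E(\mathbb E_\Lambda\Delta_0)^2.\tag{7}$$
In particular, $\operatorname{Var}(X_n)/n\to\sigma^2$.

Suppose $\sigma>0$. The field $1_{W_{m+k}\setminus W_m}\Delta$ has mass $k$. By (5), (7) and Lemma 3(a), Lemma 1 applies to $M/\sigma$ with $\beta=\min(1/3,1/d)$. Since $\beta>1/(2d)$, it gives $M_n=\sigma B(n)+o(\sqrt{s_n})$.

If $\sigma=0$, then (6) shows that $1_{W_n}\hat\Delta$ has mass $s_n$. Lemma 3(b) then gives $M_n=O(\sqrt{s_n\log n})$. This proves A(1).

**Cylinder.** By (5) and (R),
$$\|R_n\|_p\le C_p\sum_{i\le n}(1+\min(i,n-i))^{-2}\le C_p'$$
for all $p$. So $R_n=o(n^\varepsilon)$ a.s. for every $\varepsilon>0$.

The $\xi_i$ form a stationary sequence, and each is a function of the i.i.d. unit slabs of $\eta$ up to time $i$. Replacing $\Delta_x$ by $\mathbb E_{b(x,r)}\Delta_x$ changes $\xi_i$ by $O(r^{-p})$ in every $L^p$, by (5). So resampling the slab at time $0$ changes $\xi_i$, in every $L^p$, by less than any negative power of $i$.

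For centred stationary sequences with this property and all moments, [BLW, Corollary 2.1] gives $M_n=\sigma B(n)+o(n^{1/p})$. Here $\sigma^2=\mathbb E\xi_1^2=\int_{W_1}\mathbb E\hat\Delta_x^2dx$. This proves A(3). ∎

## 5. The lower bound in Theorem A

The idea is that increments of $X$ over thin shells have variance about $\sigma_\partial^2$ per unit volume, whereas those of $\sigma B$ have variance $\sigma^2$.

Fix $h\in(0,1)$. For large $N$, let $k=\lfloor hs_N\rfloor$ and $N\le n\le2N-k$. The shell $\Sigma=W_{n+k}\setminus W_n$ has thickness at most $h$. We have $Y_n:=X_{n+k}-X_n=I(g)$, where
$$g_x=1_{W_{n+k}}(x)\Delta_x(W_{n+k})-1_{W_n}(x)\Delta_x(W_n).$$
By (R),
$$\|g_x\|_p\le C_p(1+\operatorname{dist}(x,\Sigma))^{-p},\tag{8}$$
and $g$ is local of mass $s_N$.

**Step 1: the variance.** We show that, uniformly in $n$ as $N\to\infty$,
$$\operatorname{Var}(Y_n)/k=\sigma_\partial^2+O(h^{1/10})+o(1).\tag{9}$$
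Let $r=h^{-1/(4d)}$, and let $g_x'$ be $g_x$ computed from $\eta_{b(x,r)}$ only. By (R), $\|g_x-g_x'\|_p\le C_ph$. Let $G_x$ be the event that $\eta$ meets $\Sigma\cap b(x,r)$. Then $\mathbb P(G_x)\le Chr^{d-1}\le Ch^{3/4}$.

For $x\in W_n$, the variable $g'_x$ vanishes off $G_x$, and $G_x$ is independent of $\eta_{x^\downarrow}$. The conditional Hölder inequality gives
$$\|\hat g_x\|_2\le Ch+\mathbb P(G_x)^{4/5}\|g_x'\|_5\le Ch^{3/5}.$$
Together with (8), this yields
$$\int_{W_n}\mathbb E\hat g_x^2dx\le Cs_N\int_0^\infty\min(h^{6/5},u^{-12})\,du\le Cs_Nh^{11/10}.$$

For $x\in\Sigma$ with $\delta(x)>r$, put $z_x=\Delta_x((x+\Lambda_x)\cap b(x,r))$. This variable is $\eta_{x^\downarrow}$-measurable and equals $g_x'$ off $G_x$. Hence
$$\|\hat g_x-z_x\|_2\le Ch+C\,\mathbb P(G_x)^{1/4}\le Ch^{3/16}.$$
Also $\mathbb Ez_x^2=\mathbb E\Delta_0(\Lambda_x)^2+O(h)$. The points with $\delta(x)\le r$ form a fraction $o(1)$ of $\Sigma$. The isometry now gives (9).

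Put $\gamma=|\sigma-\sigma_\partial|/3$. Fix $h$ so small that $|\sqrt{\operatorname{Var}(Y_n)/k}-\sigma_\partial|\le\gamma$ for large $N$.

**Step 2: many almost independent shells.** Let $J=\lfloor N^{1/(4d)}\rfloor$ and $n_j=N+j\lfloor N/J\rfloor$ for $0\le j<J$. The corresponding shells are at mutual distance at least $cN^{3/(4d)}$.

Put $\ell=N^{1/(2d)}$. In each $Y_{n_j}$, replace $g_x$ by $1\{\operatorname{dist}(x,\Sigma)\le\ell\}\,\mathbb E_{b(x,\ell)}g_x$. By (8), locality and the isometry, this changes $Y_{n_j}$ by $O(1)$ in $L^2$. The new variables depend on disjoint regions, so they are independent.

By Lemma 3(c), we can therefore couple the $Y_{n_j}$ with independent centred Gaussians $Z_j$ of the same variances, so that $\|Y_{n_j}-Z_j\|_2\le Cs_N^{1/4}$. Then
$$\big\|\max_j|Y_{n_j}-Z_j|\big\|_2\le C\sqrt J\,s_N^{1/4}=o(\sqrt k).$$
It follows that $\max_j|Y_{n_j}|/\sqrt{2k\log J}$ lies within $\gamma+o_{\mathbb P}(1)$ of $\sigma_\partial$. The same statistic for $\sigma B$ tends to $\sigma$ in probability.

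Both statements concern marginal laws only, so they hold under every coupling. The two maxima differ by at most $2\max_{N\le n\le2N}|X_n-\sigma B(n)|$. Hence
$$\mathbb P\Big(2\max_{N\le n\le2N}|X_n-\sigma B(n)|\ge\gamma\sqrt{2k\log J}\Big)\to1.$$
Almost surely, infinitely many of these events occur. Since $k\log J\asymp s_N\log N$, this proves A(2). ∎

## 6. Proof of Theorem B

We sharpen the de-Poissonization used in [KL, K]. Replacing $H(\mu)$ by $H(\mu)-\alpha\#\mu$ preserves (R) and leaves $X_n^b$ unchanged. By the formulas in §4, it turns $\sigma^2$ into $\tau^2$. So assume $\alpha=0$. With $\Theta_n=H(U_{n,n})-H(\eta_{W_n})$, we have
$$X_n^b=X_n+\Theta_n-\mathbb E\Theta_n.$$

Write $Y\prec a$ if $\|Y\|_p\le C_{p,\varepsilon}n^\varepsilon a$ for all $p$ and all $\varepsilon>0$. This relation survives conditioning on an event of probability at least $n^{-C}$, because such conditioning multiplies $L^p$ norms by at most $n^{C/p}$.

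Let $|m-n|\le4\sqrt{n\log n}$. By Stirling's formula, $\mathbb P(\nu_n=m)\ge n^{-C}$. Given $\nu_n=m$, the set $\eta_{W_n}$ has the law of $U_{n,m}$.

Put $Z_m=H(U_{n,m+1})-H(U_{n,m})$. Its conditional moments given the first $m$ points are
$$A_{m,l}=\frac1n\int_{W_n}(D_xH(U_{n,m}))^l\,dx,\qquad l=1,2.$$
With $\eta_{W_n}$ in place of $U_{n,m}$, these averages have means within $O(s_n/n)$ of $0$ and $\varsigma^2$, by (R). Their fluctuations are $O(n^{-1/2})$ in every $L^p$, by Lemma 2.

Let $\xi_m=Z_m-A_{m,1}$, which are martingale differences with conditional variances $v_m=A_{m,2}-A_{m,1}^2$. Conditioning on $\nu_n=m$ gives, uniformly in $m$,
$$\xi_m\prec1,\qquad A_{m,1}\prec h_n,\qquad v_m-\varsigma^2\prec h_n,\qquad\text{where }h_n=n^{-1/2}+s_n/n.\tag{10}$$

**Upper bounds.** Condition on $\nu_n$, which is independent of the i.i.d. sequence. With probability $1-O(n^{-4})$ we have $k:=|\nu_n-n|\le4\sqrt{n\log n}$.

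In that case $\pm\Theta_n$ is a sum of $k$ consecutive terms $\xi_m+A_{m,1}$. The sum of the $A_{m,1}$ is $\prec1+s_n/\sqrt n$. Apply (1) to the $\xi_m$, with $y=(\varsigma^2+1)k$ and $\lambda=n^{1/10}$. With probability $1-O(n^{-4})$,
$$|\Theta_n|\le C\big(\sqrt{|\nu_n-n|\log n}+n^{1/5}+\sqrt{s_n}\big).$$

Moreover, $\|\Theta_n\|_2\le(1+\mathbb P(\nu_n=n)^{-1/2})\|X_n\|_2=O(n)$. Hence $\mathbb E|\Theta_n|=O(n^{1/4}\sqrt{\log n}+\sqrt{s_n})$. Borel–Cantelli and the classical LIL for $\nu_n$ give
$$X_n^b-X_n=O(\rho_n+\sqrt{s_n})\quad\text{a.s.}$$
With Theorem A, this proves both upper bounds. For $d\ge3$ the right side is $o(\sqrt{s_n\log n})$, so A(2) gives the lower bound in B(1).

**Lower bound in B(2).** Here $s_n\le\sqrt n$. Call $n$ *deficient* if $k=n-\nu_n\in[\varphi_n,2\varphi_n]$.

The classical LIL gives $\limsup(n-\nu_n)/\varphi_n=\sqrt2$, and $\nu_{n+1}-\nu_n=O(\log n)$ a.s. So a.s. there are infinitely many $N$ for which every $n\in[N,N+N^{1/3}]$ is deficient.

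For deficient $n$, the $\xi_m$ with $\nu_n\le m<n$ remain martingale differences given $\eta$. On the event that $n$ is deficient, (10) gives
$$\sum\xi_m^4\prec\sqrt n,\qquad \Big|\sum v_m-\varsigma^2k\Big|\prec1,\qquad\Big(\sum A_{m,1}\Big)^2\prec1.$$
The conditional expectations given $\eta$ satisfy the same relations. By Borel–Cantelli, they obey these bounds a.s. for large $n$, up to a factor $n^\varepsilon$. By (3), the conditional law of $\Theta_n$ is thus within $\mathsf d_2$-distance $n^{1/7}$ of $\mathcal N(0,\varsigma^2k)$ for all large deficient $n$.

We have $\rho_n^2/k\le\log n$. So for small $c>0$ and any real $y$, this Gaussian differs from $y$ by more than $2c\rho_n$ with probability at least $2n^{-1/10}$. The coupling error exceeds $n^{1/4}$ with probability at most $n^{-3/14}$. Therefore
$$\inf_y\mathbb P(|X_n^b-y|>c\rho_n\mid\eta)\ge n^{-1/10}.$$

Given $\eta$, the $X_n^b$ with deficient $n$ are independent. Apply the second Borel–Cantelli lemma to the deficient pairs $(n-1,n)$ with $n$ even. Each run above contributes at least $c'N^{1/3-1/10}$ to the sum of probabilities. Hence $|X_n^b-X_{n-1}^b|>c\rho_n$ infinitely often, a.s.

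Since $B(n)-B(n-1)=O(\sqrt{\log n})$, every coupling has $\limsup|X_n^b-\tau B(n)|/\rho_n\ge c/2$. ∎

## 7. Proof of Theorem C

Without a rate of stabilization, a union bound over the windows is too costly. We replace it with a maximal inequality.

The proof follows the idea of the vector-valued Poincaré inequalities of Pisier and of Ivanisvili, van Handel and Volberg [IHV]; see [G] for products of Poisson laws. Its first step is a form of the type estimate of Pisier and Xu [PX].

**Lemma 4.** Let $A$ be bounded, and let $F=(F_1,\dots,F_N)$ be centred, square-integrable functions of $\eta_A$. Then
$$\mathbb E\max_n|F_n|\le C_q\Big(\int_A\mathbb E\|D_xF\|_{(q)}^2dx\Big)^{1/2},$$
where $C_q$ depends only on $q$.

*Proof.* We may assume that $q\ge2$ and that the right side is finite.

*Random signs.* For finitely many $f^i\in\mathbb R^N$ and independent random signs $\epsilon_i$, we claim
$$\mathbb E\Big\|\sum_i\epsilon_if^i\Big\|_\infty\le C_q\Big(\sum_i\|f^i\|_{(q)}^2\Big)^{1/2}.\tag{11}$$
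Discard zero vectors, put $a_i=\|f^i\|_{(q)}$, and normalize so that $\sum a_i^2=1$. Let $a_i^q\omega_i(n)$ be the $q$-th power of the $q$-variation of $(f_1^i,\dots,f_n^i)$. Then $\omega=\sum a_i^2\omega_i$ is nondecreasing with values in $[0,1]$. For $m<n$, Jensen's inequality gives
$$\sum_i|f_n^i-f_m^i|^2\le\sum_ia_i^2(\omega_i(n)-\omega_i(m))^{2/q}\le(\omega(n)-\omega(m))^{2/q}.$$
So the subgaussian process $n\mapsto\sum_i\epsilon_if_n^i$ has diameter at most one and covering numbers at most $1+\varepsilon^{-q}$. Dudley's entropy bound proves (11).

*Poisson integrals.* Let $\beta$ be a Poisson process of intensity $u$ on $A$. The difference of two independent copies of $\beta$ is a Poisson process of intensity $2u$ with random signs. For deterministic $f:A\to\mathbb R^N$, symmetrization and (11) give
$$\mathbb E\Big\|\int f(x)(\beta(dx)-u\,dx)\Big\|_\infty\le C_q\Big(2u\int\|f(x)\|_{(q)}^2dx\Big)^{1/2}.\tag{12}$$

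*Duality.* Let $G_n=\operatorname{sign}F_n$ if $n$ is the first maximizer of $|F_n|$, and $G_n=0$ otherwise. Then $\sum|G_n|\le1$ and $\mathbb E\max|F_n|=\sum\operatorname{Cov}(G_n,F_n)$.

The covariance identity [LP2, Theorem 20.2] states that
$$\operatorname{Cov}(G_n,F_n)=\int_0^1\mathbb E\int_AD_xG_n(\zeta\cup\beta)\,D_xF_n(\zeta\cup\beta')\,dx\,du,$$
where $\zeta,\beta,\beta'$ are independent Poisson processes of intensities $1-u,u,u$. Apply the Mecke formula to $\beta$, with $\zeta$ and $\beta'$ fixed. The expectation becomes
$$\frac1u\,\mathbb E\Big[G_n(\zeta\cup\beta)\int D_xF_n(\zeta\cup\beta')\,(\beta(dx)-u\,dx)\Big].$$
Sum over $n$ and apply (12) conditionally on $\zeta,\beta'$. The lemma follows, since $\zeta\cup\beta'$ has the law of $\eta_A$ and $\int_0^1u^{-1/2}du=2$. ∎

**Step 1: independent blocks.** As in Trinh's proof of the central limit theorem [T], we compare $X_n$ with a sum over blocks. Tile space by the cubes $Q$ of the grid $m\mathbb Z^d$, and let $Q_x$ be the tile containing $x$. Put
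$$S_n^m=\sum_{Q\subset W_n}\big(H(\eta_Q)-\mathbb EH(\eta_Q)\big),\qquad F_n=X_n-S_n^m.$$
For almost every $x$,
$$D_xF_n=\Delta_x(W_n)1\{x\in W_n\}-\Delta_x(Q_x)1\{Q_x\subset W_n\}.$$
With $V_x=V(\eta-x)$, this gives $|D_xF_n|\le2V_x$ and $\|(D_xF_n)_{n\le N}\|_{(q)}\le4V_x$. By Lemma 4,
$$\mathbb E\max_{n\le N}|F_n|\le C\sqrt N.\tag{13}$$

Let $\psi_r$ be the supremum of $|\Delta_0(A)-\Delta_0(A')|$ over cubes $A,A'\supset b(0,r)$. Then $\psi_r\le2V$. Also $\psi_r\downarrow0$ a.s. Otherwise, for some $\varepsilon>0$, every cube containing $0$ would lie in a larger one on which $\Delta_0$ differs by more than $\varepsilon$. That would force $V=\infty$.

Put $\Psi_x=\psi_{\operatorname{dist}(x,\partial Q_x)}(\eta-x)$. Then $|D_xF_n|\le\Psi_x$ whenever $Q_x\subset W_n$. By dominated convergence,
$$\varepsilon_m^2:=m^{-d}\int_Q\mathbb E\Psi_x^2dx\to0\qquad(m\to\infty).$$
The Poincaré inequality gives $\limsup\operatorname{Var}(F_n)/n\le\varepsilon_m^2$. Also $\operatorname{Var}(S_n^m)/n\to\sigma_m^2:=m^{-d}\operatorname{Var}H(\eta_Q)$. So the limit $\sigma^2$ exists, and $|\sigma-\sigma_m|\le\varepsilon_m$.

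**Step 2: the error is small at the LIL scale.** We claim
$$\limsup_n|F_n|/\varphi_n\le6\varepsilon_m\quad\text{a.s.}\tag{14}$$
Fix integers $1\le l\le K$, and let $N$ run through the large powers of two. Put
$$Z=\max\{|F_n|:(l-1)N/K<n\le lN/K\}.$$
Use Clark–Ocone with time $t(x)=x_1$ to write $Z-\mathbb EZ=\int u_x(\eta(dx)-dx)$.

Since $|D_xZ|$ is at most the maximum of $|D_xF_n|$ over the same $n$, for large $N$ we have:

- $u_x=0$ outside $W_{lN/K}$;
- $|u_x|\le2\hat V_x$ everywhere;
- $|u_x|\le\hat\Psi_x$ on $W_{(l-2)N/K}$, if $l\ge3$.

With this time function, $\hat V$ and $\hat\Psi$ are stationary and ergodic under $m\mathbb Z^d$. Wiener's ergodic theorem along cubes gives
$$\limsup_N\frac1N\int u_x^2dx\le\varepsilon_m^2+\frac{8\,\mathbb EV^2}K\quad\text{a.s.}$$
Fix $y$ larger than the right side. Put $\lambda_N=\sqrt{yN/\log\log N}$, and split $u=u'+u''$ with $u'=u1\{|u|\le\lambda_N\}$.

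Freedman's inequality gives
$$\mathbb P\Big(\Big|\int u'_x(\eta(dx)-dx)\Big|\ge4\sqrt y\,\varphi_N,\ \int u_x^2dx\le yN\Big)\le2(\log N)^{-8/5}.$$
This is summable over the powers of two.

The $\lambda_N$ grow geometrically, so
$$\sum_N\frac1{\varphi_N}\mathbb E\Big|\int u_x''(\eta(dx)-dx)\Big|\le\frac4{\sqrt y}\sum_N\lambda_N\mathbb E[\hat V_0;\,2\hat V_0>\lambda_N]\le C_y\mathbb EV^2<\infty.$$
Hence the integral of $u''$ is $o(\varphi_N)$ a.s.

By (13), $\mathbb EZ=o(\varphi_N)$. Therefore $\limsup Z/\varphi_N\le4\sqrt y$ a.s. Take the maximum over $l$, and then let $K\to\infty$ and $y\downarrow\varepsilon_m^2$. Passing from powers of two to all $n$ costs a factor $\sqrt2$. This proves (14).

**Step 3: one Brownian motion.** The variable $S_n^m$ is the sum of the first $nm^{-d}+O(n^{1-1/d})$ terms of a centred i.i.d. sequence with finite variance. Strassen's invariance principle [S] gives a Brownian motion $B^m$ with $S_n^m=\sigma_mB^m(n)+o(\varphi_n)$. Hence
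$$\limsup_n|S_n^m-\sigma B^m(n)|/\varphi_n\le\sqrt2\,\varepsilon_m.$$

We finish with the standard concatenation argument. Let $m_j=2^j$ and $\delta_j=6\varepsilon_{m_j}+1/j$. Choose $n_j\ge4n_{j-1}$ so that $W_{n_j}$ is a union of $m_j$-tiles and, with probability at least $1-2^{-j}$,
$$\max\big(|X_n-S_n^{m_j}|,\ |S_n^{m_j}-\sigma B^{m_j}(n)|\big)\le\delta_j\varphi_n\qquad\text{for all }n\ge n_j.$$

The increments of $S^{m_j}$ on $[n_j,n_{j+1}]$ depend only on $\eta$ in $W_{n_{j+1}}\setminus W_{n_j}$. Sample this restriction of $\eta$ jointly with the increments of $B^{m_j}$ on $[n_j,n_{j+1}]$, independently for different $j$. Together with independent initial pieces, these concatenate to a Poisson process and a Brownian motion $B$.

By Borel–Cantelli, for large $j$ and $n_j\le n\le n_{j+1}$,
$$|(X_n-X_{n_j})-\sigma(B(n)-B(n_j))|\le4\delta_j\varphi_n.$$
Since $\delta_j\to0$ and $\varphi_{n_j}$ grows geometrically, summing gives $X_n-\sigma B(n)=o(\varphi_n)$. ∎

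## 8. Verification of the hypotheses

**(M1) and (M2) imply (R).** Under (M1), let $S^*$ bound the radius of stabilization. The law of $\eta_{A\cap b(x,S^*)}$ is absolutely continuous with respect to that of $\eta_{b(x,S^*)}$. Hence $\Delta_x(A)=\Delta_x(A\cap b(x,r))$ a.s. for $r\ge S^*$. The growth bound gives all moments, because Poisson variables have all exponential moments.

Under (M2), choose a unit cube $Q$ with $x\in Q\subset A$ (a unit slab on the cylinder), and condition on $\#\eta_Q$. The hypothesis supplies a radius $S$, with a uniform exponential tail, such that $\Delta_x(A)=\Delta_x(A\cap b(x,r))$ for $r\ge S$. Polynomial boundedness gives
$$|\Delta_x(A\cap b(x,r))|\le C(1+r+\#\eta_{b(x,r)})^C.$$
Taking $r=S$ gives the first bound in (R). Hölder's inequality on $\{S>r\}$ gives the second.

**Examples for the lower bounds.** Let $H$ count the pairs of points at distance at most $r$, and let $\kappa=|b(0,r)|$. Then $\Delta_0=\#\eta_{b(0,r)}$, so $\alpha=\varsigma^2=\kappa$. By (7),
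$$\sigma^2=\kappa/2+\kappa^2,\qquad\sigma_\partial^2=\kappa/2+\kappa^2/4.$$
For $H(\mu)-\alpha\#\mu$, the two values are $\kappa/2$ and $\kappa/2+\kappa^2/4$. On the cylinder, too, $\Delta_x$ is a nondegenerate Poisson variable. So all the lower bounds apply for every $r>0$.

For the Euler characteristic of the Čech or Vietoris–Rips complex, let $\kappa$ be the mean degree. The add-one cost is $1$ with no neighbours and $0$ with one neighbour, and it is at most exponential in their number.

Write the square in (7) using two independent copies of the hidden half-ball. Then $\sigma^2$ is a Poisson expectation over three half-balls, and $\sigma_\partial^2$ is one over a single half-ball. By scaling, both are entire functions of $\kappa$, with
$$\sigma^2=e^{-3\kappa/2}+O(\kappa^2),\qquad\sigma_\partial^2=e^{-\kappa/2}+O(\kappa^2).$$
So A(2) applies outside a discrete set of radii.

**Proof of Corollary D.** We verify (V) with $q=1$.

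*Persistent Betti numbers.* We use the monotonicity of ranks, which also underlies weak stabilization in [HST]. Let $K_r$ be the complex at radius $r$. Whether a simplex belongs to $K_r$ depends only on its vertices. Let $\pi$ be the linear map on chains that deletes the simplices present at radius $r$. Then
$$\beta_k^{r,s}=\dim C_k(K_r)-\dim\partial C_k(K_r)-\dim\partial C_{k+1}(K_s)+\dim\pi\partial C_{k+1}(K_s).$$

Each of the four terms has the form $\dim E(\mu)$, where $E(\mu)=\operatorname{span}\{e_T:T\subset\mu\}$. The vector $e_T$ depends only on $T$, and it vanishes when $\operatorname{diam}T$ exceeds a fixed $L$. The add-one cost of such a term is
$$\dim U(\mu)-\dim(U(\mu)\cap E(\mu)),\qquad U(\mu)=\operatorname{span}\{e_T:0\in T\subset\mu\cup\{0\}\}.$$

Let $\nu=\#\eta_{b(0,L)}$. The cost lies in $[0,2^\nu]$. Along a chain of cubes, $E$ increases and $U$ changes at most $\nu$ times. So the cost increases at most $\nu$ times, and its total variation is at most $(2\nu+1)2^\nu$. Hence $V\le4(2\nu+2)2^\nu\in L^2$.

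*Minimal spanning tree.* Join points at distance at most $r$, and let $c_r(\mu)$ be the number of components. For nonempty $\mu$, Kruskal's algorithm gives $H(\mu)=\int_0^\infty(c_r(\mu)-1)dr$. Hence
$$D_0H(\mu)=\int_0^\infty(1-k_r(\mu))\,dr,$$
where $k_r(\mu)$ counts the components that have a point in $b(0,r)$.

Partition $b(0,r)$ into $C_d$ cells of diameter at most $r$. Then $k_r\le C_d$. When points are added, $k_r$ increases by at most the number of newly occupied cells. So its total variation along any chain is at most $3C_d$.

Let $R$ be the least number such that, for all $r>R$, every cube of diameter $r/4$ in $b(0,2r)$ meets $\eta$. A failure for some $r\in[i,i+1]$ forces one of $O(1)$ grid cubes of side $i/(8\sqrt d)$ to be empty. So $R$ has an exponential tail.

Let $r>R$, and let $A\ni0$ be a cube with $\eta_A\ne\emptyset$. We claim $k_r(\eta_A)=1$. This is clear if $\operatorname{diam}A\le r$. Otherwise, divide $A$ into equal subcubes of diameter in $(r/4,r/2]$. Those meeting $b(0,r)$ are occupied, and they cover the convex set $A\cap b(0,r)$. Points in touching subcubes are joined, so the claim follows.

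The integral may therefore be restricted to $r\le R$. Since $D_0H(\emptyset)=0$, we obtain $V\le5C_dR\in L^2$. ∎
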